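\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\textsf{NN}}
\newcommand{\LP}{\textsf{LP}}
\newcommand{\clear}{\textsf{clear}}

\title{On Monochromatic Balls, Radon Partitions\\ and Active Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in $\R^d$, with hidden colors, that can be covered by $k$ monochromatic balls. Ashur and Har-Peled showed that all the colors can be recovered using $O(k^{d+2}\log^{2d+3} n)$ colored nearest-neighbor queries and $O(k^{d+2} n\log^{d+1} k)$ time, in expectation.

We give a simpler proof, which also improves the bounds to $O(k^{t}\log^{d+2} n)$ queries and $O(k^{t} n)$ time, where $t=\lceil d/2\rceil+1$. The algorithm samples $O(k)$ unlabeled points, and looks for a monochromatic ball around every set of at most $t$ of them. A linear dependence among $d+3$ vectors, together with a symmetry argument, shows that these balls label half of the remaining points in expectation.
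\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$, each colored red or blue. The locations of the points are known, but their colors are not. Asking for one color at a time may take $n$ questions, even if the coloring is very simple. We are interested in how much can be saved when the questions are answered by a proximity data-structure.

\paragraph*{The input model.}
A \emph{colored nearest-neighbor} (\NN) query specifies a point $c\in\R^d$ and a color. The oracle returns the point of $P$ of this color closest to $c$, or reports that there is none. Ties are broken by an arbitrary fixed rule. In particular, a red query at a point of $P$ reveals its color. We work in the real RAM model, with unit cost per query. The dimension $d$ is a constant, balls are closed, and general position is not assumed.

\paragraph*{The problem: Labeling points covered by $k$ balls.}
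A ball is \emph{monochromatic} if the points of $P$ it contains all have the same color. We are given $k$, and are promised that some $k$ unknown monochromatic balls cover $P$. The task is to compute the color of every point.

\paragraph*{The challenge.}
One query certifies that a ball is monochromatic, so the difficulty lies in choosing the balls. First, one needs a small set of points such that a monochromatic ball around them contains many other points. Second, one has to find such a ball. Shrinking or moving a candidate ball after each counterexample might take a linear number of queries.

\paragraph*{Related work.}
Maass and Tur\'an \cite{MT94} showed how to learn a halfspace from few counterexamples, using centerpoints. Har-Peled \emph{et al.}~\cite{HKMR16}, and recently Black and So \cite{BS26}, studied the exploration of a hidden point set by \NN{} queries.

Two other results are closer to our argument. B\'ar\'any \emph{et al.}~\cite{BSSU89} proved that a finite set in $\R^d$ has a subset of at most $\lfloor (d+3)/2\rfloor$ points, such that any ball containing the subset contains a constant fraction of the set; see also \cite{SSW08}. Kane \emph{et al.}~\cite{KLMZ17} introduced the \emph{inference dimension}. They showed, by symmetrization, that if every large enough set has a point whose label follows from queries on the other points, then a small random sample labels a constant fraction of the input.

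\paragraph*{Previous work on this problem.}
The problem is due to Ashur and Har-Peled \cite{AH21}, and the result we reprove is their main theorem (Theorem~4.9 in the arXiv version). We know of no other proof. Their algorithm computes a relative approximation of the unlabeled points, and lists its canonical subsets by building an arrangement in $\R^{d+1}$. It solves a lifted \emph{undecided linear program} for each heavy monochromatic subset, and greedily keeps the best ball found.

Their linear running time is derived from the geometric decay of the number of unlabeled points. However, the oracle may return a point that is already labeled, so every linear program involves all of $P$. As written, this appears to cost an extra factor of $\log n$. We avoid the issue by solving each linear program in sublinear time.

\subsection{Our results}

Throughout, let $t=\lfloor (d+3)/2\rfloor=\lceil d/2\rceil+1$.

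\begin{enumerate}[label=(\Alph*)]
\item \textsc{Undecided \LP.} In Section~\ref{sec:lp} we solve an implicit undecided \LP{} with $n$ constraints in $\R^d$, using $O(\log^{d+1} n)$ queries and $O(n/\log n)$ time, in expectation.

\item \textsc{Covering by $k$ monochromatic balls.} In Section~\ref{sec:balls} we compute all the colors within the expected bounds listed below, see Theorem~\ref{thm:main}. As $t\le d+1$, they imply the theorem of \cite{AH21}. They also imply the sharper bound of $O(k^{d+2}\log^{d+2} n)$ queries announced in its introduction.
\end{enumerate}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
\# queries & Running time & ref\\
\hline\hline
$O(k^{d+2}\log^{2d+3} n)$ & $O(k^{d+2}\, n\log^{d+1} k)$ & Ashur and Har-Peled \cite{AH21}\\
\hline
$O(k^{\lceil d/2\rceil+1}\log^{d+2} n)$ & $O(k^{\lceil d/2\rceil+1}\, n)$ & Theorem~\ref{thm:main}\\
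\hline
\end{tabular}
\end{center}

\paragraph*{Technical contribution.}
The simplification comes from never estimating how many points a ball contains. Among any $(d+2)k+1$ points, some $d+3$ lie in the same hidden ball. By Radon's argument, at most $t$ of these force any ball containing them to contain one more. This is the idea behind \cite{BSSU89}, and it is exactly the kind of statement that the symmetrization of \cite{KLMZ17} needs. Combining the two replaces the relative approximations, the canonical sets and the greedy selection by two short lemmas. Moreover, since we only enclose sets of constant size, the search for a ball takes place directly among the centers in $\R^d$, with no lifting.

The search keeps the recursion on the dimension used in \cite{AH21}, which goes back to Megiddo \cite{Meg84}, and we prove it from scratch. Our change is to run it on a sample of the constraints. The only theorems we quote are the $\eps$-net theorem and linear programming in fixed dimension.

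\section{Solving an implicit undecided linear program}
\label{sec:lp}

\paragraph*{Problem statement.}
The input is a list $H$ of $n$ open halfspaces in $\R^d$, each accessible in constant time. An unknown subset of them are \emph{constraints}, and $K$ is the intersection of the constraints. Given a point $c$, a \emph{separation oracle} either confirms that $c\in K$, or returns a constraint that does not contain $c$. The task is to find a point of $K$, or to decide that $K$ is empty.

\subsection{Preliminaries}

Simplices are relatively open, may have any dimension, and may be unbounded. Formally, a $j$-dimensional simplex is a nonempty set of the form
\[
\sigma=\Bigl\{c\in\R^d \Bigm| (c,1)=\textstyle\sum_{i=0}^{j}\mu_i v_i \text{ for some } \mu_0,\dots,\mu_j>0\Bigr\},
\]
where $v_0,\dots,v_j\in\R^d\times[0,\infty)$ are linearly independent. Thus, the sign patterns of the coordinates partition $\R^d$ into $3^d$ simplices.

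A halfspace \emph{crosses} $\sigma$ if its boundary meets $\sigma$ without containing it. An open halfspace that does not cross $\sigma$ either contains $\sigma$ or is disjoint from it. Crossing means that the linear function on $\R^{d+1}$ defining the halfspace is positive on some $v_i$ and negative on another. Hence the associated range space has constant VC dimension, and the $\eps$-net theorem reads as follows.

\begin{theorem}[\cite{HW87,Har11}]
\label{thm:net}
There is a constant $\alpha=\alpha(d)\ge1$ with the following property. Let $L$ be a list of halfspaces in $\R^d$, let $\eps,\varphi\in(0,1/2]$, and let $S$ consist of at least $\frac{\alpha}{\eps}\log\frac{1}{\eps\varphi}$ independent uniform draws from $L$. With probability at least $1-\varphi$, every simplex crossed by no member of $S$ is crossed by at most $\eps|L|$ members of $L$.
\end{theorem}

The following consequence is standard \cite{Cla87}.

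\begin{lemma}
\label{lem:split}
Given a simplex $\sigma$ and a nonempty list $L$ of halfspaces, one can partition $\sigma$ into $O(1)$ simplices, each crossed by at most $|L|/2$ members of $L$, and compute these sublists, in $O(|L|)$ expected time.
\end{lemma}

\begin{proof}
Draw the constant size sample of Theorem~\ref{thm:net} for $\eps=\varphi=1/2$. Cut $\sigma$ along the boundaries of the sampled halfspaces, and triangulate the result (working with cones in $\R^{d+1}$). No piece is crossed by the sample, so the partition is as required with probability at least $1/2$. Check this by scanning $L$, and retry if needed.
\end{proof}

\subsection{The algorithm}

Draw a sample $S$ of $\lceil n/\log n\rceil$ halfspaces from $H$, independently and uniformly. Let $Q$ be the intersection of the constraints returned so far. Initially $Q=\R^d$, and $K\subseteq Q$ at all times. The algorithm halts as soon as a query point turns out to be in $K$.

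The procedure $\clear(\sigma)$ receives a simplex $\sigma$ and the list $L$ of the members of $S$ that cross it. It does the following.
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item If $Q\cap\sigma=\emptyset$, return.
\item If $L$ is empty, keep querying points of $Q\cap\sigma$ until $Q\cap\sigma=\emptyset$, and return.
\item Otherwise, partition $\sigma$ using Lemma~\ref{lem:split}, and call $\clear$ on the pieces \emph{in order of increasing dimension}.
\end{enumerate}
The algorithm calls $\clear$ on each of the $3^d$ simplices partitioning $\R^d$. If all these calls return, it reports that $K$ is empty.

Finding a point of $Q\cap\sigma$, or deciding that there is none, is an ordinary \LP{} in $O(1)$ variables, where strict inequalities are handled by maximizing a common slack. Such an \LP{} is solved in time linear in the number of its constraints \cite{Meg84}.

\subsection{Analysis}

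Only points of $Q$ are queried, so no constraint is returned twice, and there are at most $n+1$ queries. The lists halve in step (C), so the recursion has depth $O(\log n)$. By induction, $Q\cap\sigma=\emptyset$ when $\clear(\sigma)$ returns. Since $K\subseteq Q$, the answer is always correct.

\begin{lemma}
\label{lem:one}
In step {\upshape(C)}, at most one piece of the same dimension as $\sigma$ gets past step {\upshape(A)}.
\end{lemma}

\begin{proof}
When these pieces are reached, $Q$ already avoids all the pieces of lower dimension. The convex set $Q\cap\sigma$ is then covered by disjoint sets that are open in the affine hull of $\sigma$. Being connected, it meets at most one of them.
\end{proof}

\begin{lemma}
\label{lem:lp}
The above algorithm finds a point of $K$, or decides that $K$ is empty, using $O(\log^{d+1} n)$ queries and $O(n/\log n)$ time, in expectation.
\end{lemma}

\begin{proof}
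We may assume that $n$ exceeds a suitable constant. By Lemma~\ref{lem:one}, the calls that get past step (A) form \emph{chains}, that is, maximal paths in the recursion tree along which the dimension is fixed. A chain has $O(\log n)$ calls, and only its last call can execute step (B). It spawns $O(\log n)$ other chains, all of lower dimension. By downward induction on $j$, there are $O(\log^{d-j} n)$ chains of dimension $j$. Nothing crosses a point, so a chain of dimension zero is a single call making a single query. In total, there are $O(\log^d n)$ calls.

\emph{Queries.} Apply Theorem~\ref{thm:net} to $S$, with $\varphi=1/n^2$ and $\eps=3\alpha(\log^2 n)/n$. With probability at least $1-1/n^2$, every simplex reaching step (B) is crossed by $O(\log^2 n)$ members of $H$. Assume for now that this holds. A constraint returned in step (B) misses a point of $\sigma$. So either it crosses $\sigma$, or it is disjoint from $\sigma$ and ends the step. As constraints do not repeat, the step makes $O(\log^2 n)$ queries. There are $O(\log^{d-1} n)$ chains of positive dimension, and $O(\log^d n)$ of dimension zero, so the total is $O(\log^{d+1} n)$ queries.

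\emph{Time.} Consider a chain that starts with a list of size $m$. The lists halve along it, so it spends $O(m)$ expected time on partitioning, and the initial lists of the chains it spawns have total size $O(m)$. The dimension drops at most $d$ times, so all the partitioning takes $O(|S|)=O(n/\log n)$ expected time. In addition, one \LP{} is solved per call and per query, and each has $O(\log^{d+1} n)$ constraints. This takes polylogarithmic time overall.

Finally, if $S$ fails, there are still at most $n+1$ queries, and the \LP{}s take $O(n^2)$ time. This has probability at most $1/n^2$, so it adds $O(1)$ to both expectations.
\end{proof}

\section{Labeling points covered by $k$ monochromatic balls}
\label{sec:balls}

We return to the colored set $P$, which is covered by $k$ unknown monochromatic balls.

\subsection{Enclosing a few points in a monochromatic ball}

\begin{lemma}
\label{lem:ball}
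Given a nonempty set $A\subseteq P$ of at most $t$ points, one can compute a monochromatic ball containing $A$, together with its color, or decide that there is none. This takes $O(\log^{d+1} n)$ \NN{} queries and $O(n/\log n)$ time, in expectation.
\end{lemma}

\begin{proof}
Query the colors of the points of $A$. If they differ, there is no such ball, so assume they are all red. For $a\in A$ and $p\in P\setminus A$, consider the open halfspace
\[
h(a,p)=\bigl\{c\in\R^d \bigm| \|c-a\|<\|c-p\|\bigr\}.
\]
There are $O(n)$ such halfspaces, and each is generated in constant time when needed. Regard $h(a,p)$ as a constraint if $p$ is blue. A point $c$ satisfies all the constraints if and only if the smallest ball centered at $c$ that contains $A$ has no blue point.

A blue \NN{} query at $c$ serves as a separation oracle. Indeed, let $b$ be the point returned (if there is none, every $c$ is feasible). Either some constraint $h(a,b)$ misses $c$, or all of $A$ is strictly closer to $c$ than the nearest blue point, and then $c$ is feasible. Now apply Lemma~\ref{lem:lp}.
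\end{proof}

\subsection{The algorithm}

Let $U$ be the set of unlabeled points, where initially $U=P$. Repeat the following iteration until $U$ is empty.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Draw $m=2(d+2)k$ points from $U$, independently and uniformly.
\item For every nonempty set $A$ of at most $t$ drawn points, run the search of Lemma~\ref{lem:ball}.
\item Give each point of $U$ that lies in one of the balls found the color of this ball, and remove it from $U$.
\end{enumerate}
These balls are monochromatic with respect to all of $P$, so every label is correct.

\subsection{Analysis}

The next lemma is Radon's theorem on the paraboloid, and is the idea underlying \cite{BSSU89}.

\begin{lemma}
\label{lem:radon}
Let $p_1,\dots,p_{d+3}$ be points in $\R^d$, not necessarily distinct. There is a nonempty set $I$ of at most $t$ indices, such that any ball containing $\{p_i \mid i\in I\}$ also contains $p_j$ for some $j\notin I$.
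\end{lemma}

\begin{proof}
The $d+3$ vectors $(1,p_i,\|p_i\|^2)\in\R^{d+2}$ have a nontrivial linear dependence, with coefficients $\lambda_i$. As $\sum_i\lambda_i=0$, both $I=\{i\mid\lambda_i>0\}$ and $J=\{j\mid\lambda_j<0\}$ are nonempty. Negating the coefficients if needed, we have $|I|\le|J|$, and so $|I|\le t$.

For a ball with center $c$ and radius $r$, the function $f(p)=\|p-c\|^2-r^2$ is linear in $(1,p,\|p\|^2)$. Therefore $\sum_i\lambda_i f(p_i)=0$. If the ball contained all the points indexed by $I$ and none of those indexed by $J$, this sum would be negative.
\end{proof}

We now use the symmetrization argument of \cite{KLMZ17}.

\begin{lemma}
\label{lem:half}
An iteration that starts with the set $U$ leaves, in expectation, at most $|U|/2$ points unlabeled.
\end{lemma}

\begin{proof}
For every nonempty $A\subseteq U$ of size at most $t$, fix in advance the random bits that the search on $A$ would use. This determines its output $B(A)$, independently of the sample. Set $B(A)=\emptyset$ if the search finds no ball.

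Consider any sequence $p_0,\dots,p_m$ of points of $U$. An index $j$ is \emph{missed} if $p_j$ lies in none of the sets $B(A)$, where $A$ ranges over the nonempty subsets of $\{p_i\mid i\ne j\}$ of size at most $t$.

We claim that at most $(d+2)k$ indices are missed. Otherwise, some $d+3$ missed indices have their points in the same ball of the unknown cover. Apply Lemma~\ref{lem:radon} to them, and let $A=\{p_i\mid i\in I\}$. This set lies in a monochromatic ball, so the search succeeds, and $B(A)$ is a ball containing $A$. Hence $B(A)$ contains $p_j$ for a missed index $j\notin I$, a contradiction.

Now let $p_1,\dots,p_m$ be the sample, and let $p_0$ be one more independent uniform point of $U$. By symmetry, all $m+1$ indices are equally likely to be missed, so
\[
\Pr[\text{index $0$ is missed}]\le\frac{(d+2)k}{m+1}<\frac12 .
\]
Index $0$ is missed exactly when $p_0$ stays unlabeled. This probability is thus the expected fraction of $U$ that survives the iteration.
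\end{proof}

\begin{theorem}
\label{thm:main}
Let $P$ be a set of $n$ red and blue points in $\R^d$ that can be covered by $k$ monochromatic balls, and let $t=\lceil d/2\rceil+1$. Given a colored \NN{} oracle for $P$, the above algorithm computes the colors of all the points. In expectation, it performs $O(k^{t}\log^{d+2} n)$ queries and runs in $O(k^{t}n)$ time.
\end{theorem}

\begin{proof}
Let $n_i$ be the number of unlabeled points after $i$ iterations. By Lemma~\ref{lem:half}, we have $\mathbb{E}[n_i]\le n/2^i$. The expected number of iterations is therefore
\[
\sum_{i\ge0}\Pr[n_i\ge1]\le\sum_{i\ge0}\min(1,n/2^i)=O(\log n).
\]
An iteration performs $O(k^t)$ searches, and the bounds of Lemma~\ref{lem:ball} hold for each of them regardless of the past. So, in expectation, the searches use $O(k^t\log n\cdot\log^{d+1} n)$ queries and $O(k^t\log n\cdot n/\log n)$ time. Testing the unlabeled points against the balls takes $O(k^t\sum_i n_i)$ time, which is $O(k^t n)$ in expectation.
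\end{proof}

\begin{remark}
(A) The sample $S$ in Section~\ref{sec:lp} is needed only to make the total time linear in $n$. With $S=H$, step (B) makes a single query, and the same proof gives $O(k^t\log^{d+1} n)$ queries and $O(k^t n\log n)$ time.

(B) If there are up to $k$ colors, the nearest point of a color different from that of $A$ is found by at most $k-1$ queries. Both bounds of Theorem~\ref{thm:main} then grow by a factor of at most $k$. Since $t+1\le d+2$, they are still within the bounds of \cite{AH21}.
\end{remark}

\end{document}
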